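\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\title{On ordered Ramsey numbers of random matchings\\ with interval chromatic number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a permutation $\pi$ of $\{1,\dots,n\}$, let $M^<(\pi)$ be the ordered matching with edges $\{i,n+\pi(i)\}$.
Conlon, Fox, Lee and Sudakov showed that its ordered Ramsey number is $O(n^2)$ and asked to close the gap between this bound and their lower bound.
The best known lower bound, due to Balko, Jel\'{i}nek and Valtr, is $\Omega(n^2/\log^2 n)$ for almost every $\pi$.

We solve this problem for almost all matchings and show that neither bound is tight: almost every $\pi$ satisfies $r_<(M^<(\pi))=\Theta(n^2/\log n)$.
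We also prove $r_<(M^<(\pi),K^<_{s,s})=\Theta(n+ns/\log n)$ for almost every $\pi$ and all $s\le n$.
The upper bounds hold for every permutation with few pairs of nearby points.
For the maximum over all permutations, we reduce the gap from a factor of $\log^2 n$ to a factor of $\log n$.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} of a graph $G$ is the least $N$ for which one of the two color classes of any red-blue coloring of the edges of $K_N$ contains $G$.
For sparse graphs this number is small.
In particular, Chv\'{a}tal, R\"{o}dl, Szemer\'{e}di and Trotter~\cite{crst} proved that it is linear in the number of vertices when the maximum degree is bounded.

The situation changes if the copy of $G$ has to respect an ordering of the vertices.
An \emph{ordered graph} $G^<$ is a graph on a set $[n]=\{1,\dots,n\}$ with its usual order.
A \emph{copy} of $G^<$ in another ordered graph is the image of an increasing map that sends edges to edges.
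The \emph{ordered Ramsey number} $r_<(G^<,H^<)$ is the least $N$ such that each red-blue coloring of the edges of the ordered complete graph $K^<_N$ has a red copy of $G^<$ or a blue copy of $H^<$.
We abbreviate $r_<(G^<,G^<)$ to $r_<(G^<)$.

The systematic study of these numbers began with the papers of Balko, Cibulka, Kr\'{a}l and Kyn\v{c}l~\cite{bckk} and of Conlon, Fox, Lee and Sudakov~\cite{cfls}.
Both groups discovered that they can be superpolynomial already for matchings.
We refer to the survey~\cite{survey} for later developments and to~\cite{li} for recent work on matchings in more colors.

Polynomial bounds are available for ordered matchings with \emph{interval chromatic number two}, that is, matchings in which all left endpoints precede all right endpoints.
These correspond to permutations.
For a permutation $\pi$ of $[n]$, we let $M^<(\pi)$ be the ordered matching on $[2n]$ with the edges $\{i,n+\pi(i)\}$, $i\in[n]$.
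It is contained in $K^<_{n,n}$, the complete bipartite graph in which one part precedes the other.
We say that \emph{almost every} $\pi$ has a property if the proportion of permutations of $[n]$ with this property tends to $1$ as $n\to\infty$.

\begin{thm}[\cite{cfls}]
\label{thm:cfls}
Every permutation $\pi$ of $[n]$ satisfies $r_<(M^<(\pi))=O(n^2)$, and there are permutations with
\[r_<(M^<(\pi))=\Omega\left(\frac{n^2}{\log^2 n\,\log\log n}\right).\]
\end{thm}

The upper bound has a short proof.
Split $2ns$ vertices into $2n$ intervals of size $s$.
Either a red edge joins each of the first $n$ intervals to each of the last $n$, or some pair of intervals is completely blue.
Hence
\begin{equation}
\label{eq:trivial}
r_<(M^<(\pi),K^<_{s,s})\le 2ns,
\end{equation}
and it remains to take $s=n$.
Conlon, Fox, Lee and Sudakov asked where the truth lies; the problem is also listed in~\cite{survey}.

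\begin{problem}[\cite{cfls}]
\label{prob:gap}
Close the gap between the upper and lower bounds on ordered Ramsey numbers of matchings with interval chromatic number two.
\end{problem}

Balko, Jel\'{i}nek and Valtr removed the factor $\log\log n$ by passing to random permutations.

\begin{thm}[\cite{bjv}]
\label{thm:bjv}
Almost every permutation $\pi$ of $[n]$ satisfies $r_<(M^<(\pi))=\Omega(n^2/\log^2 n)$.
\end{thm}

To our knowledge, this is still the best lower bound, and no upper bound $o(n^2)$ was known for almost every $\pi$.

Much more is known for the decreasing permutation, which gives the \emph{nested matching}.
Balko and Poljak~\cite{bp} determined its ordered Ramsey number against cliques up to a constant factor by viewing the coloring as a $\{0,1\}$-matrix.
The anti-diagonals of the matrix are translates of a nested matching, so each of them has few red entries, while Tur\'{a}n's theorem limits the number of blue entries.
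They also use \emph{routes}, paths that move only down and to the right in the matrix, to describe colorings without a red nested matching.
Our upper bound for a general permutation has some resemblance to this approach.

\section{Our results}

We solve Problem~\ref{prob:gap} for almost all matchings.
The answer lies strictly between the two known bounds.

\begin{thm}
\label{thm:main}
There are constants $c,C>0$ such that almost every permutation $\pi$ of $[n]$ satisfies
\[c\,\frac{n^2}{\log n}\le r_<(M^<(\pi))\le C\,\frac{n^2}{\log n}.\]
\end{thm}

Throughout, $\log$ is the binary and $\ln$ the natural logarithm.
We make no attempt to optimize constants.

\subsection{Upper bounds}
\label{subsec:upper}

The upper bound uses only one property of a random permutation.
For an integer $S\ge2$, a permutation $\pi$ of $[n]$ is \emph{$S$-spread} if at most $n/\sqrt S$ pairs $i<j$ satisfy both $j-i<S$ and $|\pi(j)-\pi(i)|<S$.
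Almost every permutation is $\lfloor n^{1/3}\rfloor$-spread; see Subsection~\ref{subsec:main}.

A $\{0,1\}$-matrix $A$ \emph{contains} $\pi$ if it has rows $x_1<\dots<x_n$ and columns $y_1<\dots<y_n$ with $A(x_i,y_{\pi(i)})=1$ for all $i\in[n]$.
The rows and columns of a submatrix need not be consecutive.
Our main tool says that a matrix of linear size can avoid a spread permutation only if it has a large zero submatrix.

\begin{thm}
\label{thm:matrix}
There is a constant $S_0$ with the following property.
Let $S\ge S_0$ and $n\ge S^2$ be integers, let $k=\lfloor (\log S)/5\rfloor$, and let $\pi$ be an $S$-spread permutation of $[n]$.
Then every $6n\times 6n$ $\{0,1\}$-matrix contains $\pi$ or has a $k\times k$ submatrix of zeros.
\end{thm}

As in~\cite{bp}, we test the matrix against displaced copies of the matching, and we bound the density of the other color by an extremal argument.
The counting of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n~\cite{kst} provides our extremal argument.
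We use copies of $\pi$ whose columns are displaced at random and whose rows are chosen greedily.
When the chosen columns are listed in the order given by $\pi$, the greedy search follows a route.

Searching greedily along several translates of a permutation is an idea from the study of forbidden patterns.
It appears in the work of Cibulka and Kyn\v{c}l~\cite{ck} on scattered permutations and in the multi-threaded scanning of He and Kwan~\cite{hk}; see also Fox~\cite{fox}.
Those arguments bound the overlaps between translates and apply to matrices that are random or have very few zeros.
In Theorem~\ref{thm:matrix} the zeros are chosen by an adversary and may have positive density.
We handle them by shifting different groups of columns independently.

Theorem~\ref{thm:matrix} improves~\eqref{eq:trivial} by a factor of order $\log S$ whenever $s\ge\log S$.

\begin{thm}
\label{thm:upper}
There is a constant $C$ such that, for all integers $s\ge1$ and $2\le S\le\sqrt n$, every $S$-spread permutation $\pi$ of $[n]$ satisfies
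\[r_<(M^<(\pi),K^<_{s,s})\le C\left(n+\frac{ns}{\log S}\right).\]
\end{thm}

\subsection{Lower bounds}
\label{subsec:lower}

Like the earlier lower bounds~\cite{bjv,cfls}, ours comes from a blow-up of a random coloring.
We show that the random coloring can have a linear number of vertices.

Set $\varepsilon=10^{-6}$ and $t=\lfloor\varepsilon n\rfloor$.
For all $1\le u\le v\le t$, choose $\chi(u,v)\in\{\text{red},\text{blue}\}$ independently and uniformly.
For a positive integer $b$, split $[tb]$ into intervals $U_1<\dots<U_t$ of size $b$.
Let $\chi_b$ be the coloring of $K^<_{tb}$ that gives the color $\chi(u,v)$ to every edge with its left endpoint in $U_u$ and its right endpoint in $U_v$.

\begin{thm}
\label{thm:lower}
Let $\pi$ be a uniformly random permutation of $[n]$, independent of $\chi$, and let $b=\lfloor\varepsilon n/\ln n\rfloor$.
With probability $1-o(1)$, the coloring $\chi_b$ has no monochromatic copy of $M^<(\pi)$.
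\end{thm}

Theorems~\ref{thm:upper} and~\ref{thm:lower} also determine the off-diagonal numbers against complete bipartite graphs.

\begin{cor}
\label{cor:off}
Almost every permutation $\pi$ of $[n]$ satisfies, for all $s\in[n]$,
\[r_<(M^<(\pi),K^<_{s,s})=\Theta\left(n+\frac{ns}{\log n}\right),\]
where the implied constants are absolute.
\end{cor}

\subsection{Open problems}

We do not close the gap in Problem~\ref{prob:gap} for the maximum over all permutations.
By Theorem~\ref{thm:main} and~\eqref{eq:trivial}, this maximum lies between $cn^2/\log n$ and $2n^2$.
By Theorem~\ref{thm:upper}, a permutation can exceed the order $n^2/\log n$ only if it has many pairs of nearby points at every polynomial scale $S\le\sqrt n$.

\begin{problem}
\label{prob:all}
Does every permutation $\pi$ of $[n]$ satisfy $r_<(M^<(\pi))=O(n^2/\log n)$?
\end{problem}

A positive answer to the following question would settle Problem~\ref{prob:all}, by the argument of Subsection~\ref{subsec:proofUpper}.

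\begin{problem}
Are there constants $c,C>0$ such that every $Cn\times Cn$ $\{0,1\}$-matrix without a $\lceil c\log n\rceil\times\lceil c\log n\rceil$ submatrix of zeros contains every permutation of $[n]$?
\end{problem}

\section{Upper bounds}

In this section we prove Theorems~\ref{thm:matrix} and~\ref{thm:upper}.
We need two standard results; see~\cite{as}.
The first is Azuma's inequality: a sum of at most $S$ martingale differences, each at most $\rho$ in absolute value, exceeds $\lambda>0$ with probability at most $\exp(-\lambda^2/(2S\rho^2))$.
The second is the Lov\'{a}sz Local Lemma.
Suppose that each of finitely many events has probability at most $P$ and is mutually independent of all but at most $d$ of the others.
If $eP(d+1)\le1$, then with positive probability none of the events occurs.

\subsection{Proof of Theorem~\ref{thm:matrix}}

Let $A$ be a $6n\times6n$ matrix with no $k\times k$ submatrix of zeros.
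We show that $A$ contains $\pi$.
Set
\[\rho=\lfloor S^{1/4}\rfloor\qquad\text{and}\qquad g=\lceil n/S\rceil\le 2n/S.\]
Since $2^k\le S^{1/5}$, we can choose $S_0$ so that every $S\ge S_0$ satisfies
\begin{equation}
\label{eq:large}
k\ge1,\qquad 6k\le\lfloor\rho/2\rfloor,\qquad \rho k\le S,\qquad 32k2^k\le S,\qquad \frac5S+\frac1{S^{1/4}}\le\frac34,
\end{equation}
and also $eS^2\exp(-\sqrt S/2)\le1$.

We append infinitely many rows of ones to the bottom of $A$.
This creates no new submatrix of zeros.
For a row $x$ and a column $y$, let $R(x,y)$ be the number of consecutive zeros in column $y$ starting at row $x$.
Thus $A(x+R(x,y),y)=1$.

We first discard the columns with long runs of zeros.

\begin{lemma}
\label{lem:columns}
There are sets of columns $J_1<\dots<J_g$, each of size $2S$, such that $R(x,y)<\rho$ for every row $x$ and every $y\in J_1\cup\dots\cup J_g$.
\end{lemma}
\begin{proof}
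Split the first $6n$ rows into consecutive bands of $\lfloor\rho/2\rfloor$ rows, ignoring an incomplete last band.
A column with $\rho$ consecutive zeros is zero on a whole band.
Each band has at least $k$ rows, so fewer than $k$ columns are zero on it.
By~\eqref{eq:large}, at most $6nk/\lfloor\rho/2\rfloor\le n$ columns have $\rho$ consecutive zeros.
At least $5n\ge2Sg$ columns remain, and we take the sets $J_p$ from them in order.
\end{proof}

Next, we show that runs of zeros are short on average in almost every row.
A row $x$ is \emph{bad for $(p,h)$}, where $p\in[g]$ and $1\le h<k$, if at least $2^{-h}\cdot2S$ columns $y\in J_p$ satisfy $R(x,y)\ge h$.
A row is \emph{good} if it is not bad for any such pair.
All the appended rows are good.

\begin{lemma}
\label{lem:rows}
All but at most $n/4$ rows are good.
Moreover, for every good row $x$ and every $p\in[g]$,
\begin{equation}
\label{eq:mean}
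\sum_{y\in J_p}R(x,y)\le3S.
\end{equation}
\end{lemma}
\begin{proof}
Fix $p$ and $h$, and set $\ell=\lceil k/h\rceil$ and $z=2^{h+1}\ell$.
Then $k\le h\ell\le2k$, and so $(h+1)\ell\le4k$.

Suppose that at least $hz$ rows are bad for $(p,h)$.
Then $z$ of them are congruent modulo $h$, and the intervals of $h$ rows starting at these $z$ rows are pairwise disjoint.
For $y\in J_p$, let $d(y)$ be the number of these intervals on which column $y$ is zero.
The average of $d(y)$ over $J_p$ is at least $2^{-h}z=2\ell$.
By convexity,
\[\sum_{y\in J_p}\binom{d(y)}{\ell}\ge2S\binom{2\ell}{\ell}\ge2S\left(\frac{\ell}{z}\right)^{\ell}\binom{z}{\ell}\ge 2S\cdot2^{-4k}\binom z\ell.\]
Hence some $\ell$ of the intervals have at least $2S\cdot2^{-4k}\ge2S^{1/5}\ge k$ common zero columns.
They consist of $h\ell\ge k$ rows, which contradicts our assumption on $A$.

Thus fewer than $hz\le4k2^h$ rows are bad for $(p,h)$.
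Summing over $h<k$ and $p\in[g]$, we find that at most $4k2^kg\le8k2^kn/S\le n/4$ rows are not good.

Now let $x$ be good.
For $h\ge k$, fewer than $k$ columns satisfy $R(x,y)\ge h$, and for $h\ge\rho$ no column of $J_p$ does.
Therefore
\[\sum_{y\in J_p}R(x,y)=\sum_{h=1}^{\rho-1}|\{y\in J_p: R(x,y)\ge h\}|\le2S\sum_{h=1}^{k-1}2^{-h}+\rho k\le3S.\qedhere\]
\end{proof}

\paragraph{Choosing the columns.}
Let $\xi_1,\dots,\xi_g$ be independent and uniformly distributed in $[S]$; we call them \emph{shifts}.
Write each $j\in[n]$ as $j=(p-1)S+a$ with $p\in[g]$ and $a\in[S]$, and call $p$ the \emph{class} of $j$.
Let $y_j$ be the $(a+\xi_p)$th column of $J_p$.
Then $y_1<\dots<y_n$ for every choice of the shifts.
The column $y_j$ depends only on $\xi_p$ and is uniformly distributed on $S$ columns of $J_p$.
So~\eqref{eq:mean} gives
\begin{equation}
\label{eq:expect}
\mathbb E[R(x,y_j)]\le3\qquad\text{for every fixed good row }x.
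\end{equation}

\paragraph{Reserving the rows.}
Split $[n]$ into intervals $B_1<\dots<B_g$ of at most $S$ indices each; we call them \emph{batches}.
An index $i\in B_q$ is \emph{stale} if some smaller $i'\in B_q$ has $\pi(i')$ in the same class as $\pi(i)$.
Otherwise $i$ is \emph{fresh}.
Let $\nu_q$ be the number of stale indices in $B_q$.
Each stale index is the larger member of a pair $i'<i$ with $i-i'<S$ and $|\pi(i)-\pi(i')|<S$.
As $\pi$ is $S$-spread, we have $\sum_q\nu_q\le n/\sqrt S$.

Let $z_1$ be the first good row.
For $q\in[g]$, let $z_{q+1}$ be the good row for which the interval $[z_q,z_{q+1})$ contains exactly $5S+\rho\nu_q$ good rows.
These rows do not depend on the shifts.
By Lemma~\ref{lem:rows}, the inequality $n\ge S^2$ and~\eqref{eq:large}, the number of rows before $z_{g+1}$ is at most
\[5Sg+\frac{\rho n}{\sqrt S}+\frac n4\le5n+\frac{5n}{S}+\frac{n}{S^{1/4}}+\frac n4\le6n.\]
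In particular, none of these rows is an appended one.

\paragraph{The search.}
We treat each batch $B_q$ separately and process its indices in increasing order.
For $i\in B_q$, we define a good \emph{starting row} $x'_i$ as follows.
If $i$ is the first index of $B_q$, then $x'_i=z_q$.
Otherwise $x'_i$ is the first good row after $x_{i-1}$.
We then set
\[X_i=R(x'_i,y_{\pi(i)})\qquad\text{and}\qquad x_i=x'_i+X_i.\]
Thus $A(x_i,y_{\pi(i)})=1$, the rows $x_i$ increase within the batch, and $0\le X_i<\rho$ by Lemma~\ref{lem:columns}.

Let $E_q$ be the event that the sum of $X_i$ over the fresh indices $i\in B_q$ exceeds $4S$.
Every good row between $z_q$ and the last row $x_i$ of the batch lies in one of the intervals $[x'_i,x_i]$.
If $E_q$ does not occur, then the number of these good rows is at most
\[\sum_{i\in B_q}(X_i+1)\le4S+\rho\nu_q+S.\]
By the choice of $z_{q+1}$, all rows $x_i$ with $i\in B_q$ then lie in $[z_q,z_{q+1})$.
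Consequently, if none of $E_1,\dots,E_g$ occurs, then $x_1<\dots<x_n\le6n$ and the original matrix contains $\pi$.

It remains to avoid these events.
Fix $q$, run the search for $B_q$, and reveal each shift when it is first needed.
A new shift is revealed exactly at the fresh indices.
At a fresh index $i$, the good row $x'_i$ is determined by the shifts revealed so far, and $y_{\pi(i)}$ is independent of them.
By~\eqref{eq:expect}, the conditional expectation of $X_i$ is at most $3$.
Subtracting these conditional expectations gives at most $S$ martingale differences, each at most $\rho$ in absolute value.
Their sum exceeds $S$ whenever $E_q$ occurs.
Azuma's inequality yields
\[\Pr[E_q]\le\exp\left(-\frac{S}{2\rho^2}\right)\le\exp(-\sqrt S/2).\]

The event $E_q$ is determined by the shifts of the classes that meet $\pi(B_q)$.
There are at most $S$ such classes, and each class meets $\pi(B_{q'})$ for at most $S$ values of $q'$.
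Hence $E_q$ is mutually independent of all but at most $S(S-1)$ of the other events.
Since $eS^2\exp(-\sqrt S/2)\le1$, the Local Lemma gives shifts for which no $E_q$ occurs.
This completes the proof of Theorem~\ref{thm:matrix}.

\subsection{Proof of Theorem~\ref{thm:upper}}
\label{subsec:proofUpper}

For $S<S_0$, the bound follows from~\eqref{eq:trivial} if $C\ge2\log S_0$.
So let $S\ge S_0$, let $k=\lfloor(\log S)/5\rfloor\geq 1$, and set $b=\lceil s/k\rceil$.
Consider a red-blue coloring of the edges of $K^<_{12nb}$, and split the vertices into intervals
\[V_1<\dots<V_{6n}<W_1<\dots<W_{6n}\]
of size $b$.
Define a $6n\times6n$ matrix $A$ by setting $A(x,y)=1$ if some edge between $V_x$ and $W_y$ is red, and $A(x,y)=0$ otherwise.

Suppose that $A$ contains $\pi$ in rows $x_1<\dots<x_n$ and columns $y_1<\dots<y_n$.
For each $i$, pick a red edge between $V_{x_i}$ and $W_{y_{\pi(i)}}$.
The $2n$ endpoints lie in distinct intervals, so these edges form a red copy of $M^<(\pi)$.

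Otherwise, Theorem~\ref{thm:matrix} gives a $k\times k$ submatrix of zeros.
The corresponding intervals span a blue copy of $K^<_{kb,kb}$, and $kb\ge s$.
We conclude that
\[r_<(M^<(\pi),K^<_{s,s})\le12n\left\lceil\frac sk\right\rceil=O\left(n+\frac{ns}{\log S}\right).\]

\section{Lower bounds}

In this section we prove Theorem~\ref{thm:lower} and then deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:off}.
We assume throughout that $n$ is sufficiently large.
We use Hoeffding's inequality~\cite{hoeffding}: if $Y_1,Y_2,\dots$ are finitely many independent random variables with $0\le Y_j\le b_j$, then their sum is at least $\lambda$ below its mean with probability at most $\exp(-2\lambda^2/\sum_jb_j^2)$.

\subsection{Proof of Theorem~\ref{thm:lower}}

A copy of $M^<(\pi)$ distributes its vertices among the intervals $U_1,\dots,U_t$.
There are too many such distributions for a direct union bound.
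We therefore record only those intervals that receive at least $\theta$ left endpoints or at least $\theta$ right endpoints, where the threshold $\theta$ depends on the copy.

Set $\theta_0=2\cdot10^4$.
A \emph{trace} consists of a color $c$, an integer $\theta$ with $\theta_0\le\theta\le n$, and two lists.
The \emph{left list} consists of intervals $I_1<\dots<I_a$ of $[n]$ with labels $u_1<\dots<u_a$ from $[t]$.
The \emph{right list} consists of intervals $I'_1<\dots<I'_{a'}$ of $[n]$ with labels $v_1<\dots<v_{a'}$ from $[t]$, where $u_a\le v_1$.
We call $m=\max\{a,a'\}$ the \emph{length} of the trace, and we require the following.
\begin{enumerate}[label=(T\arabic*)]
\item\label{t1} Every interval in the two lists has size between $\theta$ and $b$.
\item\label{t2} The intervals of each list cover at least $0.9n$ elements.
\item\label{t3} The length satisfies $m\ge n/(40\theta^3)$.
\end{enumerate}
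The trace is \emph{realized} if $\chi(u_\alpha,v_\beta)=c$ whenever $\pi(I_\alpha)\cap I'_\beta\ne\emptyset$.
By~\ref{t1} and~\ref{t2}, every trace satisfies
\begin{equation}
\label{eq:length}
3\ln n\le\frac{0.9n}{b}\le m\le\frac n\theta.
\end{equation}

\begin{lemma}
\label{lem:trace}
If $\chi_b$ has a monochromatic copy of $M^<(\pi)$, then some trace is realized.
\end{lemma}
\begin{proof}
Consider a copy of color $c$.
For $i\in[n]$, let $f(i)$ and $f'(i)$ be the indices of the intervals $U_u$ that contain the images of the vertices $i$ and $n+i$, respectively.
The maps $f,f'\colon[n]\to[t]$ are non-decreasing, $f(n)\le f'(1)$, and $\chi(f(i),f'(\pi(i)))=c$ for all $i$.
Call the non-empty fibers of $f$ the \emph{left parts} and those of $f'$ the \emph{right parts}.
There are at most $2t$ parts in total, and each is an interval of size at most $b$.

Let $h(\theta)$ be the total size of all left and right parts of size less than $\theta$.
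Consider the inequality
\begin{equation}
\label{eq:threshold}
h(\theta)\le\frac n{10}\left(1-\frac1\theta\right).
\end{equation}
It holds for $\theta=\theta_0$, since $h(\theta_0)\le2t\theta_0\le0.04n$.
It fails for $\theta>b$, since then $h(\theta)=2n$.
Let $\theta$ be the largest integer that satisfies~\eqref{eq:threshold}, so that $\theta_0\le\theta\le b$.
By maximality,
\[h(\theta+1)-h(\theta)>\frac{n}{10\theta(\theta+1)}\ge\frac{n}{20\theta^2}.\]
Hence more than $n/(20\theta^3)$ parts have size exactly $\theta$.

Form the two lists from the left and right parts of size at least $\theta$, labeled by the values of $f$ and $f'$.
Then~\ref{t1} holds by construction, \ref{t2} follows from~\eqref{eq:threshold}, and~\ref{t3} holds because one of the lists contains at least half of the parts of size $\theta$.
The resulting trace is realized.
\end{proof}

\begin{lemma}
\label{lem:prob}
A fixed trace with threshold $\theta$ and length $m$ is realized with probability at most
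\[(2n^{-10})^m+e^{-m\theta/50}.\]
\end{lemma}
\begin{proof}
We assume that $m=a$.
The case $m=a'$ is the same with the two lists exchanged and with $\pi^{-1}$, which is also uniformly distributed, in place of $\pi$.

We first reveal $\chi$.
For $\alpha\in[m]$, let $D_\alpha$ be the union of the intervals $I'_\beta$ with $\chi(u_\alpha,v_\beta)\ne c$.
If the trace is realized, then $\pi(I_\alpha)\cap D_\alpha=\emptyset$ for every $\alpha$.
By~\ref{t2}, the expected size of $D_\alpha$ is at least $0.45n$, and by~\ref{t1} we have $\sum_\beta|I'_\beta|^2\le bn$.
Hoeffding's inequality gives
\[\Pr[\,|D_\alpha|<0.3n\,]\le\exp\left(-\frac{2(0.15n)^2}{bn}\right)\le n^{-0.045/\varepsilon}\le n^{-20}.\]
The sets $D_\alpha$ are independent, as they depend on disjoint sets of values of $\chi$.
So at least $m/2$ of them are smaller than $0.3n$ with probability at most $2^mn^{-10m}$.

Now fix $\chi$ for which this does not happen.
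The intervals $I_\alpha$ with $|D_\alpha|\ge0.3n$ contain at least $m\theta/2$ indices.
Choose $\lceil m\theta/10\rceil$ of these indices and reveal the values of $\pi$ on them one at a time.
By~\eqref{eq:length}, at most $n/10$ values have been used before each step.
Thus, if the current index $i$ lies in $I_\alpha$, then at least $0.2n$ elements of $D_\alpha$ are unused, and $\pi(i)\in D_\alpha$ with conditional probability at least $0.2$.
The trace is therefore realized with probability at most $0.8^{m\theta/10}\le e^{-m\theta/50}$.
\end{proof}

We now count the traces with given $\theta$ and $m$.
A list is determined by the set of first elements of its intervals, the set of their last elements, and the set of its labels.
These are three subsets of $[n]$ of size at most $m$, and there are at most $(en/m)^m$ such subsets.
So there are at most $2(en/m)^{6m}$ traces.
We have $en/m\le n$ by~\eqref{eq:length}, and $en/m\le40e\theta^3\le\theta^4$ by~\ref{t3}.

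We apply the first of these estimates to the first term in Lemma~\ref{lem:prob} and the second estimate to the second term.
The probability that some trace with parameters $\theta$ and $m$ is realized is then at most
\[2\left(2n^{-4}\right)^m+2\left(\theta^{24}e^{-\theta/50}\right)^m\le4e^{-m},\]
where we used $24\ln\theta-\theta/50\le-1$ for $\theta\ge\theta_0$.
Summing over at most $n$ values of $\theta$ and over $m\ge3\ln n$, we see that some trace is realized with probability at most $8n^{-2}$.
Together with Lemma~\ref{lem:trace}, this proves Theorem~\ref{thm:lower}.

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:off}}
\label{subsec:main}

Let $S=\lfloor n^{1/3}\rfloor$ and let $\pi$ be a uniformly random permutation of $[n]$.
Fewer than $nS$ pairs $i<j$ satisfy $j-i<S$, and each of them has $|\pi(j)-\pi(i)|<S$ with probability at most $2S/(n-1)$.
The expected number of pairs with both properties is thus at most $4S^2$.
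By Markov's inequality, $\pi$ fails to be $S$-spread with probability at most $4S^{5/2}/n\le4n^{-1/6}$.
Theorem~\ref{thm:upper} now gives the upper bound in Corollary~\ref{cor:off}.
Since $M^<(\pi)$ is contained in $K^<_{n,n}$, the case $s=n$ gives the upper bound in Theorem~\ref{thm:main}.

For the lower bounds, set $\ell=\lceil(\ln n)/\varepsilon\rceil$.
The probability that there are indices $u_1<\dots<u_\ell\le v_1<\dots<v_\ell$ in $[t]$ with all values $\chi(u_\alpha,v_\beta)$ blue is at most $n^{2\ell}2^{-\ell^2}=o(1)$.
By Theorem~\ref{thm:lower} and averaging, we can fix $\chi$ without such indices so that, for $b=\lfloor\varepsilon n/\ln n\rfloor$ and almost every $\pi$, the coloring $\chi_b$ has no monochromatic copy of $M^<(\pi)$.
For each such $\pi$,
\[r_<(M^<(\pi))>tb=(\varepsilon^2-o(1))\frac{n^2}{\ln n},\]
which completes the proof of Theorem~\ref{thm:main}.

Finally, let $\pi$ be such a permutation and let $s\in[n]$.
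The all-red coloring shows that $r_<(M^<(\pi),K^<_{s,s})\ge2n$, which suffices if $s<(\ln n)/\varepsilon$.
Otherwise, set $b'=\lfloor\varepsilon s/\ln n\rfloor$, so that $1\le b'\le b$.
The coloring $\chi_{b'}$ is a restriction of $\chi_b$, and hence it has no red copy of $M^<(\pi)$.
Each part of a blue copy of $K^<_{s,s}$ in $\chi_{b'}$ would meet at least $\lceil s/b'\rceil\ge\ell$ of the intervals $U_u$, contrary to the choice of $\chi$.
Therefore $r_<(M^<(\pi),K^<_{s,s})>tb'=\Omega(ns/\log n)$, and Corollary~\ref{cor:off} follows.

\end{document}
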